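\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Sections of every self-intersection number]
{Surface bundles with sections of \\ every self-intersection number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for all $g\geq 2$ and $h\geq 1$ a single $\Sigma_g$--bundle over $\Sigma_h$ has sections of all the self-intersection numbers allowed by the adjunction bound. Baykur, Korkmaz and Monden found such bundles, with the sections pairwise disjoint, for $g\geq 8h-8$. For disjoint sections and $h\geq 2$ we lower this threshold to $2h-1$, and asymptotically to $h/8$, and we prove that $g\geq 1+h/10$ is necessary. Along the way we compute the stable commutator length of every boundary multitwist on a surface of genus $g$ with at most $4g-4$ boundary components.
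\end{abstract}

\maketitle

\section{Introduction}

The self-intersection numbers of the sections of a surface bundle link the topology of its total space to commutator lengths in mapping class groups. This article studies how many of these numbers can occur in one and the same bundle.

Let $g\geq 2$ and $h\geq 1$. Every section $S$ of a $\Sigma_g$--bundle over $\Sigma_h$ satisfies the \emph{adjunction bound} $|[S]^2|\leq 2h-2$. Morita \cite{Mor} obtained this from the Milnor--Wood inequality, and proofs by gauge theory are given in \cite{BKM,Bow}. Baykur, Korkmaz and Monden \cite{BKM} proved that each integer $k$ in this range is the self-intersection of a section of some bundle. Their bundle depends on $k$, unless $g$ is large compared with $h$. In Section~\ref{sec:all} we remove this dependence for all genera:

\begin{theorem}\label{thm:A}
For every $g\geq 2$ and $h\geq 1$ there is a $\Sigma_g$--bundle over $\Sigma_h$ which has a section of self-intersection $k$ for every integer $k$ with $|k|\leq 2h-2$.
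\end{theorem}

One would like these $4h-3$ sections to be pairwise disjoint. We then call them a \emph{full system}. Let $G(h)$ be the least $g\geq 2$ for which some $\Sigma_g$--bundle over $\Sigma_h$ has a full system. Section sums with product bundles give full systems for all $g\geq G(h)$. For $h\geq 2$, the main theorem on surface bundles in \cite{BKM} gives $G(h)\leq 8h-8$, and we know of no later improvement. We prove:

\begin{theorem}\label{thm:B}
For every $h\geq 2$,
\[ 1+\frac{h}{10}\ \leq\ G(h)\ \leq\ 2h-1 . \]
Moreover, $G(h)\leq h/8+o(h)$ as $h\to\infty$.
\end{theorem}

\noindent Thus the threshold of \cite{BKM} can be lowered asymptotically by a factor of $64$, and the new one is within a factor of $5/4$ of the truth. In particular, the sections in Theorem~\ref{thm:A} cannot be disjoint once $h>10g-10$. We do not determine the exact asymptotic constant.

Disjoint sections correspond to factorizations of boundary multitwists into commutators. For a single boundary twist, the commutator lengths of all powers were computed in \cite{BKM}, and Baykur \cite{Bay} gave another proof using push maps. Our constructions extend this computation to many boundary components:

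\begin{theorem}\label{thm:C}
Let $\delta_1,\dots,\delta_n$ be the boundary components of a compact surface of genus $g\geq 2$. Let $t^{\bk}=t_{\delta_1}^{k_1}\cdots t_{\delta_n}^{k_n}$, and suppose that $m=\max_i|k_i|>0$.
\begin{enumerate}
\item If $n\leq g-1$, then $\cl(t^{\bk})=\lfloor (m+3)/2\rfloor$.
\item If $n\leq 4g-4$, then $\scl(t^{\bk})=m/2$.
\item If $n>10g-10$, then the formula in \textup{(2)} fails for some $\bk$.
\end{enumerate}
\end{theorem}

The asymptotic bound in Theorem~\ref{thm:B} is proved in Section~\ref{sec:scl}, using covering maps with disjoint graphs. This idea comes from the study of Kodaira fibrations, where Catanese and Rollenske \cite{CR} found curves of genus $g$ with $3(g-1)$ automorphisms whose graphs are disjoint. We work with cusped surfaces and with both orientations. Our starting point is the rotation of order six of the punctured hexagonal torus, whose graph also occurs in Hirzebruch's example \cite{Hir}. Kent and Leininger \cite{KL} use another fixed point free map of the punctured torus in a similar way.

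The lower bound is proved in Section~\ref{sec:ineq}. It follows from an inequality between the signature of a bundle and the self-intersections of disjoint sections. The strategy of combining the zeros of fiberwise differentials with the circle at infinity is that of Hamenst\"adt's work on the signature \cite{Ham}, although we do not use her results.

\section{Preliminaries}

\subsection{Sections and boundary multitwists}
All manifolds and bundles are oriented, and $g\geq 2$ throughout. The self-intersection, or \emph{square}, of a section is the Euler number of the vertical tangent bundle along it. We write $\Gamma_g^n$ for the mapping class group of a surface of genus $g$ with $n$ boundary components, fixed pointwise.

There is a $\Sigma_g$--bundle over $\Sigma_h$ with disjoint sections of squares $k_1,\dots,k_n$ if and only if $t^{-\bk}$, or equivalently $t^{\bk}$, is a product of $h$ commutators in $\Gamma_g^n$. Each $t_{\delta_i}$ lies in the commutator subgroup; see \cite{BKM} for both facts. Let $\cl(x)$ be the least number of commutators with product $x$, and let $\scl(x)=\lim \cl(x^j)/j$. For $m=\max|k_i|>0$ the adjunction bound gives
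\begin{equation}\label{eq:lower}
\cl(t^{\bk})\geq\lfloor (m+3)/2\rfloor \quad\text{and}\quad \scl(t^{\bk})\geq m/2 .
\end{equation}

Suppose that two bundles over $\Sigma_h$ have systems of disjoint sections, each containing a section of square zero. Remove neighborhoods of parallel copies of these two sections and glue the boundaries fiberwise. In this \emph{section sum} the fiber genera add, and all the given sections survive and remain disjoint.

\subsection{Background on quasimorphisms}
A homogeneous quasimorphism $\varphi$ with defect $D$ is constant on conjugacy classes and additive on commuting elements. On a product of $j\geq 1$ commutators, $|\varphi|\leq(2j-1)D$. By Bavard's duality theorem, $\scl(x)\leq c/2$ if $|\varphi(x)|\leq cD$ for all such $\varphi$. See \cite{Bav,Cal}.

\begin{lemma}\label{lem:qm}
Let $B$ be a compact connected surface with $\chi(B)<0$ and boundary loops $b_1,\dots,b_s$, and let $\rho\colon\pi_1(B)\to\Gamma_g^n$ be a homomorphism. Suppose that $\rho(b_j)=t^{\bk_j}M_j$, where $M_j$ is a product of powers of Dehn twists about disjoint nonseparating curves, with exponents adding up to zero. Then
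\[ \scl(t^{\bk_1+\dots+\bk_s})\leq|\chi(B)|/2 .\]
\end{lemma}

\begin{proof}
Twists about nonseparating curves are conjugate, so $\varphi(M_j)=0$. Hence $\varphi(t^{\bk_1+\dots+\bk_s})=\sum_j\varphi(\rho(b_j))$. If $B$ has genus $\gamma\geq1$, then $b_1\cdots b_s$ is a product of $\gamma$ commutators, and the sum has absolute value at most $(2\gamma-1)D+(s-1)D=|\chi(B)|D$. If $\gamma=0$, the same bound follows from $b_s^{-1}=b_1\cdots b_{s-1}$.
\end{proof}

\section{Bundles with sections of all self-intersections}\label{sec:all}

\subsection{Sections over a pair of pants}
Let $Q$ be a pair of pants with oriented boundary circles $\partial_1,\partial_2,\partial_3$. Let $\Theta\subset Q$ be a spine with two vertices $A,A'$ and three edges $e_1,e_2,e_3$ from $A$ to $A'$. Number the edges so that $\partial_j$ is homotopic to $e_je_{j+1}^{-1}$, with indices modulo $3$.

Let $r$ be the reflection of $Q$ which exchanges $A$ and $A'$ and reverses each edge and each $\partial_j$. Its fixed set consists of three arcs, the \emph{seams}. Choose a retraction $\pi\colon Q\to\Theta$ that commutes with $r$ and collapses arcs transverse to $\Theta$. The seams are then the preimages of the midpoints of the edges.

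An embedding $\theta\colon\Theta\to\Sigma_g$ gives a section $\theta\pi$ of the trivial bundle over $Q$. We smooth it by a small change near $\pi^{-1}(A)$ and $\pi^{-1}(A')$. Its boundary values are then smooth simple closed curves $x_j(\theta)$. We say that $\theta$ is \emph{planar} if it preserves the cyclic order of the edges at both vertices, and \emph{twisted} if it does so at exactly one vertex.

\begin{lemma}\label{lem:euler}
The Euler number of $(\theta\pi)^*T\Sigma_g$, relative to the tangent vectors of the curves $x_j(\theta)$, is $-1$ if $\theta$ is planar and $0$ if $\theta$ is twisted.
\end{lemma}

\begin{proof}
In the planar case $\theta\pi$ is homotopic to an orientation-preserving embedding of $Q$, by a homotopy which is an isotopy on each $\partial_j$. So the Euler number is $\chi(Q)=-1$. In the twisted case a neighborhood of $\theta(\Theta)$ is a one-holed torus, in which the $x_j(\theta)$ are nonseparating. They all have winding number zero with respect to a constant vector field on the torus.
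\end{proof}

We build $\Sigma_h$, for $h\geq 2$, from $2h-2$ copies of $Q$. We always glue a circle $\partial_j$ to another circle $\partial_j$ by the map $r$, and we insert a collar. The trivial bundles over the two sides are glued by a single orientation-preserving diffeomorphism $f$ of $\Sigma_g$.

Suppose that sections are given on the two sides, and that $f$ takes one boundary value to a curve isotopic to the reverse of the other. The isotopy then joins the sections over the collar, and the relative Euler numbers add.

The reflections $r$ extend to $\Sigma_h$. Since each $f$ is constant along its circle, they lift to an involution $\bar r$ of the total space. It preserves the orientation of the fibers and reverses that of the base. Hence, for every section $S$,
\begin{equation}\label{eq:reflect}
[\bar r(S)]^2=-[S]^2 .
\end{equation}

\subsection{One bundle for all self-intersections}

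\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $h=1$ take the product bundle. Let $h\geq2$. Choose an orientation-preserving embedding $s\colon Q\to\Sigma_g$ whose image $Y$ has connected complement, and put $a_j=s(\partial_j)$. Its relative Euler number is $-1$.

Consider embeddings of $\Theta$ which send $A$ into $Y$ and $A'$ outside $Y$, and for which $e_j$ crosses $\partial Y$ exactly once, at a point of $a_j$. An arc between different boundary components does not separate a connected surface. So the cyclic order at each of the two vertices can be prescribed. Choose one such embedding $\theta$ that is planar and one, $\theta'$, that is twisted.

Both $x_j(\theta)$ and $x_j(\theta')$ meet $a_j$ exactly once, and with the same sign, since they leave $Y$ there. After a small isotopy, the curves $a_1,\,x_1(\theta),\,a_2,\,x_2(\theta)$ form a chain. The hyperelliptic involution of a neighborhood of this chain extends to a diffeomorphism $\iota$ of $\Sigma_g$ which reverses all four curves.

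Take copies $Q_i,Q_i'$ of $Q$ for $1\leq i\leq h-1$. Glue $Q_i$ to $Q_i'$ along $\partial_2$ and $\partial_3$ to get a two-holed torus $W_i$. Then glue $Q_i'$ to $Q_{i+1}$ along $\partial_1$, cyclically in $i$. The result is $\Sigma_h$. Let $S$ be given by $s$ on every pair of pants. Let $S'$ be given by $\theta'\pi$ on $Q_1$ and by $\theta\pi$ on all the others.

On each side of a gluing circle, the boundary values of $S$ and $S'$ are two curves meeting once, always with the same sign. Reversing both curves preserves this sign. By the change of coordinates principle, there is a gluing map $f$ that matches both sections at once. On the circle $\partial_2$ of $W_i$, for $i\geq2$, we choose $f=\iota$. By Lemma~\ref{lem:euler}, in the resulting bundle
\[ [S]^2=-(2h-2)\quad\text{and}\quad [S']^2=-(2h-3).\]

Over each $W_i$ with $i\geq 2$, both sections have relative Euler number $-2$. We claim that either one can be replaced there by a section with the same boundary values and relative Euler number $0$. Cut $W_i$ along $\partial_3$, and extend the trivialization over $Q_i$ to the resulting four-holed sphere. By the choice of $\iota$, the values of the section on the two circles $\partial_1$ are, up to isotopy, a curve $x$ and its reverse. Cap off the other two circles with disks, and map the resulting annulus onto $x$ by projection. This map has relative Euler number $0$. Homotope it to be constant on the two disks, with two values that correspond under the gluing map of $\partial_3$. Removing the disks and regluing proves the claim.

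Making this replacement on any number of the $h-2$ pieces $W_2,\dots,W_{h-1}$, we obtain all the squares $-1,-2,\dots,-(2h-2)$. The positive values follow from \eqref{eq:reflect}. Finally, a section which is constant on each pair of pants, and follows a path in the fiber across each collar, has square zero.
\end{proof}

\subsection{Disjoint sections}

\begin{proposition}\label{prop:explicit}
Let $h\geq2$, $1\leq n\leq g-1$ and $0\leq k_1,\dots,k_n\leq 2h-2$. There is a $\Sigma_g$--bundle over $\Sigma_h$ with $2n+1$ disjoint sections of squares $0,\pm k_1,\dots,\pm k_n$.
\end{proposition}

\begin{proof}
We first find, for each $0\leq m\leq n$, disjoint embeddings $\theta_1,\dots,\theta_n$ such that $m$ are planar, the others are twisted, and for each $j$ the union of the $n$ curves $x_j(\theta_i)$ has connected complement.

For $m=0$ use $n$ disjoint one-holed tori. For $m>0$, embed a sphere with $m+2$ holes in $\Sigma_g$ with connected complement $U$. Then $U$ has genus $g-m-1\geq n-m$, and we place the twisted graphs in disjoint one-holed tori in $U$. Cut the holed sphere into pairs of pants $Y_1,\dots,Y_m$ with $\partial_2Y_i=\partial_1Y_{i+1}$, and take their spines as the planar graphs. After cutting along all the curves $x_1$, or all the curves $x_2$, each $Y_i$ is still attached to $U$ along $\partial_3Y_i$. After cutting along all the curves $x_3$, the union of the $Y_i$ is still attached to $U$ along $\partial_1Y_1$. So the complements are connected.

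Number the pairs of pants of the base from $1$ to $2h-2$. Over the $l$-th one, use such a system in which $\theta_i$ is planar exactly when $l\leq k_i$. Any two ordered systems of $n$ disjoint parametrized curves with connected complement differ by a diffeomorphism. So we can choose gluing maps which match all $n$ boundary values exactly. We obtain disjoint sections $S_i$ with $[S_i]^2=-k_i$.

Over each pair of pants, $\bar r(S_i)$ takes its values in the same graph as $S_i$. It therefore misses $S_j$ and $\bar r(S_j)$ for $j\neq i$. It meets $S_i$ exactly over the circles fixed by $r$. Near such a circle, let $u$ be a transverse coordinate on which $r$ acts by $u\mapsto-u$. As $u$ varies, $S_i$ moves along an edge with nonzero speed. Hence there are local fiber coordinates, defined along the whole circle, in which $S_i$ is $(u,0)$ and $\bar r(S_i)$ is $(-u,0)$. Replace the latter by $(-u,\beta(u))$, where $\beta$ is a small bump function with $\beta(0)>0$. Now all $2n$ sections are disjoint.

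For the section of square zero, take a point off the graphs over each pair of pants. Across each collar, join these points by a path which misses the $n$ curves.
\end{proof}

Taking $n=2h-2$ and $k_i=i$ gives $G(h)\leq 2h-1$. Together with \eqref{eq:lower}, the proposition also proves Theorem~\ref{thm:C}(1).

\section{Stable commutator lengths of boundary multitwists}\label{sec:scl}

\subsection{Covering maps with disjoint graphs}

\begin{lemma}\label{lem:modular}
For every $d\geq1$ there are a hyperbolic torus $F$ with $d$ cusps, a torsion-free subgroup $H\subset\PSL_2(\Z)$ of finite index, and $4d$ locally isometric coverings $H\backslash\Hyp\to F$, no two of which agree at any point. Exactly half of them preserve orientation.
\end{lemma}

\begin{proof}
Let $\nu\colon\PSL_2(\Z)=\Z/2*\Z/3\to\Z/6$ be the abelianization. Elliptic elements have $\nu\in\{2,3,4\}$, and $\ker\nu$ uniformizes a once-punctured torus. Let $\Gamma$ be the kernel of a surjection $\ker\nu\to\Z/d$. Then $F=\Gamma\backslash\Hyp$ is a torus with $d$ cusps.

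The set $\nu^{-1}\{0,1\}$ is a union of $2d$ cosets $\Gamma\alpha_i$. Let $\kappa(z)=-11\bar z$, an orientation-reversing isometry of $\Hyp$. Consider the $4d$ maps
\[ z\mapsto\Gamma\alpha_i z,\qquad z\mapsto\Gamma\alpha_i\kappa(z). \]
Since $\kappa$ commensurates $\PSL_2(\Z)$, they all descend to $H\backslash\Hyp$ for some torsion-free $H$ of finite index.

If two of these maps of the same kind agreed at a point, there would be an elliptic element with $\nu\in\{0,\pm1\}$, which is impossible. Suppose that two maps of different kinds agree at $z$. Then $\gamma\kappa(z)=z$ for some $\gamma=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ with $\nu(\gamma)\in\{0,\pm1\}$. Taking imaginary parts in
\[ -11a\bar z+b=-11c|z|^2+ez \]
gives $e=11a$. So the trace of $\gamma$ is divisible by $12$.

It follows that $\gamma$ has order two in $\PSL_2(\Z/3)\cong A_4$, and hence $\nu(\gamma)\equiv0\pmod 3$. A matrix in $\SL_2(\Z)$ congruent to the identity modulo $2$ has trace $2$ modulo $4$. So $\gamma$ is nontrivial in $\SL_2(\Z/2)\cong S_3$. Having even trace, it is a transposition, and hence $\nu(\gamma)$ is odd. Thus $\nu(\gamma)=3$, a contradiction.
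\end{proof}

\subsection{Upper bounds for the stable commutator length}
Put $\|\bk\|=2\scl(t^{\bk})$. Since boundary twists commute, this extends to a seminorm on $\R^n$. It is invariant under permutations of the coordinates. It does not increase when a coordinate is deleted, because capping off a boundary component is a homomorphism. We write $a^{[N]}$ for $N$ entries equal to $a$.

\begin{proposition}\label{prop:vectors}
In genus $g$ we have $\|\bv\|\leq1$ for the following vectors:
\begin{enumerate}
\item $\bv=(1^{[N]},(-1)^{[N]})$, where $g\geq 2$ and $N=4g-4$;
\item $\bv=(1^{[N]},(-1)^{[N]},(\frac12)^{[M]},(-\frac12)^{[M]})$, where $g\geq4$, $N=4g-12$, and $M$ is arbitrary.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:modular} with $d=N/2$, which is even. Truncate $H\backslash\Hyp$ along horocycles to get a compact surface $B$. Take them deep enough that their images are embedded horocycles in disjoint cusp neighborhoods of $F$. Then truncate $F$ to a compact surface $F_0$ whose interior contains all $4d$ images of $B$.

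Choose a nowhere zero vector field on $B$ and push it forward by the $4d$ maps. This gives a family of $4d$ distinct framed points in $F_0$, parametrized by $B$. Its monodromy is a homomorphism from $H=\pi_1(B)$ to the mapping class group of $F_0$ with $4d$ disks removed.

Along a boundary loop $b_j$, all the points travel at unit speed on horocycles. Points on the same horocycle never meet, so they travel in the same direction. Thus each of these horocycles rotates rigidly through a whole number of turns. If the points are framed by their velocities, the monodromy is therefore a product of factors $t_c^{a}t_{c'}^{-a}$. Here $c$ and $c'$ bound a thin annulus about one of the horocycles.

The chosen vector field turns $w_j$ times relative to $b_j$, where $\sum w_j=|\chi(B)|$. Its image turns $w_j$ times relative to the velocity for an orientation-preserving map, and $-w_j$ times for an orientation-reversing one. So, summed over $j$, the exponents of the twists about the $4d$ disks are $|\chi(B)|$ for $N$ of them and $-|\chi(B)|$ for the other $N$.

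For (1), glue the $d=2g-2$ boundary circles of $F_0$ in pairs. The result has genus $g$. The curves $c,c'$ are nonseparating, since they are parallel to gluing circles once the disks are filled in. Now apply Lemma~\ref{lem:qm}.

For (2), choose $\ell\geq3$ with $\ell^2\geq M+2$. We may assume that $H$ lies in the principal congruence subgroup of level $\ell$ of $\SL_2(\Z)$, which embeds in $\PSL_2(\Z)$. Then $H$ acts linearly on $\R^2/\Z^2$, fixes the $\ell^2$ points of order dividing $\ell$, and each $b_j$ is unipotent. Let $T_+$ be the complement of small disks about these points. As $H$ is free, it lifts to the universal cover of $\SL_2(\R)$. The lift prescribes how to isotope each map to the identity on the disks. It thus defines a homomorphism from $H$ to the mapping class group of $T_+$.

In suitable coordinates $b_j$ is the shear $(x,y)\mapsto(x+a\ell y,y)$. Replace $\ell y$ by a monotone function which agrees with it at the points $y\in\frac1\ell\Z$ and is constant near them. The linear isotopy between the two maps fixes the marked points and the horizontal direction at each of them. So the image of $b_j$ is a multitwist about $\ell$ parallel nonseparating curves, times the $m_j$-th power of every boundary twist of $T_+$.

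Up to a sign independent of $j$, the integer $m_j$ is the translation number of the lift of $b_j$ acting on the circle of rays in $\R^2$. The action of $H$ on the circle of lines is that of a hyperbolic structure of finite area, so its relative Euler number is $\pm\chi(B)$. The circle of rays is a double cover, so $\sum m_j=\pm\chi(B)/2$, as in Milnor's examples \cite{Mil}.

Let $T_-$ be $T_+$ with the opposite orientation and the same action of $H$. On $T_-$ all twist exponents change sign. Join $F_0$, $T_+$ and $T_-$ in a cycle, using two boundary circles of each. Glue the other $d-2$ boundary circles of $F_0$ in pairs. The result has genus $(d+6)/2=g$, and all gluing circles are nonseparating.

The three actions of $H$ have disjoint supports, so together they define a homomorphism. For each $b_j$, the exponents of the nonseparating twists coming from $T_+$, including those about its two gluing circles, cancel those coming from $T_-$. Apply Lemma~\ref{lem:qm} and delete the superfluous coordinates.
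\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
If $n\leq4g-4$, Proposition~\ref{prop:vectors}(1) shows that every vertex of the cube $[-1,1]^n$ has seminorm at most $1$. By convexity, $\|\bk\|\leq m$. The reverse inequality is \eqref{eq:lower}.
\end{proof}

\subsection{Full systems over a base of large genus}

\begin{proof}[Proof that $G(h)\leq h/8+o(h)$]
Fix $g_0\geq4$ and $0<\varepsilon<1$. Put $N=4g_0-12$, $L=4N-2$ and $n=2L+1$. We work in $\Gamma_{g_0}^n$. Let $V\subset\{\pm1,\pm\frac12\}^n$ consist of the vectors with at most $N$ entries $1$ and at most $N$ entries $-1$. By Proposition~\ref{prop:vectors}(2) they have seminorm at most $1$.

Write $y^+=\max(y,0)$. The convex hull of $V$ contains every $x\in[-1,1]^n$ with
\begin{equation}\label{eq:hull}
\sum_i(2x_i-1)^+\leq N\quad\text{and}\quad\sum_i(-2x_i-1)^+\leq N .
\end{equation}
To see this, treat the coordinates above $\frac12$, those below $-\frac12$, and the others separately. For the first two groups, use that the polytope $\{y\in[0,1]^I:\sum y_i\leq N\}$ has integral vertices.

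Choose an even $m$ such that $2\cl(t^{m\bv})\leq(1+\varepsilon)m$ for all $\bv\in V$. Suppose that $\bk\in\Z^n$ and that $\bk/R=\sum a_{\bv}\bv$ is a convex combination of elements of $V$. Then $\bk$ differs from $\sum\lfloor Ra_{\bv}/m\rfloor\, m\bv$ by an integer vector from a fixed finite set. Hence
\begin{equation}\label{eq:cl}
2\cl(t^{\bk})\leq(1+\varepsilon)R+C,
\end{equation}
where $C$ depends only on $g_0$ and $\varepsilon$.

Now let $R=\lfloor(1-\varepsilon)(2h-2)\rfloor$ and $b=\lceil R/L\rceil$. Split $\{1,\dots,R\}$ into residue classes modulo $b$. Each class has at most $L$ elements. For each class, let $\bk\in\Z^n$ list its elements and their negatives, followed by at least one zero. The $(j+1)$-st largest element of a class is at most $R(1-j/L)$, and
\[ \sum_{j\geq0}(1-2j/L)^+=L/4+1/2=N .\]
So $\bk/R$ satisfies \eqref{eq:hull}. For large $h$, \eqref{eq:cl} gives $\cl(t^{\bk})\leq h$. Thus $\bk$ is realized by disjoint sections of a $\Sigma_{g_0}$--bundle over $\Sigma_h$.

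By Proposition~\ref{prop:explicit}, the remaining values $R<|k|\leq 2h-2$, together with $0$, are realized in fiber genus at most $2\varepsilon h+2$. The section sum of these $b+1$ bundles has a full system. Therefore
\[ \limsup_{h\to\infty}\frac{G(h)}{h}\leq\frac{2g_0}{16g_0-50}+2\varepsilon .\]
Let $\varepsilon\to0$ and $g_0\to\infty$.
\end{proof}

\section{An inequality for disjoint sections}\label{sec:ineq}

The lower bounds in Theorems~\ref{thm:B} and~\ref{thm:C} rest on the following inequality, in which $\sigma$ denotes the signature.

\begin{theorem}\label{thm:ineq}
Let $g,h\geq 2$ and $n\geq1$. If a $\Sigma_g$--bundle $X$ over $\Sigma_h$ has disjoint sections of squares $k_1,\dots,k_n$, then
\[ \Bigl|\,9\sigma(X)-2\sum_{i=1}^n k_i\Bigr|\leq(n+5g-5)(2h-2).\]
\end{theorem}

We will write the left-hand side as a sum over the triangles of the base, and estimate each term using three foliations on the fiber.

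\subsection{Generic foliations}
Let $\Sigma=\Sigma_g$, let $P\subset\Sigma$ have $n$ points, and give $F=\Sigma\setminus P$ a complete hyperbolic metric of finite area. Its universal cover $\widetilde F$ has a circle at infinity $S^1_\infty$, on which $(a,b)$ denotes the counterclockwise arc from $a$ to $b$.

Call a measured foliation \emph{generic} if it has a one-pronged singularity at each point of $P$, all its other singularities are three-pronged, and no leaf joins two singularities, equal or not. We call the three-pronged singularities \emph{zeros}. There are $z=4g-4+n$ of them. We use the following standard facts \cite{FLP,GM,Lev}.

\begin{itemize}
\item[(a)] A generic foliation straightens to a minimal geodesic lamination $\lambda$, which we also call generic. There are uncountably many of these. In $\widetilde F$, the complementary regions of $\lambda$ are an ideal triangle for each zero and an infinite-sided \emph{cusp polygon} for each parabolic point. Their vertices are the ends of the corresponding separatrices.
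\item[(b)] Distinct generic laminations have no common endpoints. The two foliations are then isotopic to the horizontal and vertical foliations of a quadratic differential with simple zeros, and with simple poles at $P$. In $\widetilde F$ a horizontal and a vertical leaf, singular or not, meet at most once.
\item[(c)] Three distinct points of $S^1_\infty$, which are neither parabolic nor endpoints of $\lambda$, lie beyond three different sides of a unique complementary region of $\lambda$. We call this region their \emph{center}.
\end{itemize}

Let $\lambda\neq\lambda'$ be generic. Horizontal and vertical separatrices alternate at each singularity. So by (b), each region of $\lambda'$ \emph{interlaces} a region of $\lambda$ of the same kind, in the sense that their vertices alternate. For a triangle, this region is the center of its vertices. Since cusp polygons interlace, we also have:

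\begin{itemize}
\item[(d)] The two ends of a leaf of $\lambda'$ lie beyond equal or adjacent sides of any cusp polygon of $\lambda$.
\end{itemize}

\subsection{Tripods}
We measure angles in full turns. A \emph{tripod} is a point of $F$ with an unordered triple of distinct tangent directions, its \emph{legs}. The space $\mathcal T$ of tripods retracts onto the quotient of the unit tangent bundle $UF$ by $\Z/3$. So $H_1(\mathcal T;\Q)=H_1(UF;\Q)$.

Let $\omega$ be the class of a full counterclockwise turn at a point. It is nonzero, since $UF$ is a trivial bundle. For $p\in P$, let $d_p$ be the class of a small counterclockwise loop about $p$, with a direction that is constant in a chart of $\Sigma$. Let $Y\subset\Sigma$ be a compact subsurface with $\partial Y\subset F$. By the Poincar\'e--Hopf theorem, the class of $\partial Y$ with its tangent direction is
\begin{equation}\label{eq:PH}
[\partial Y]=\chi(Y)\,\omega+\sum_{p\in P\cap Y}d_p .
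\end{equation}

Geodesic rays identify the directions at any point of $\widetilde F$ with $S^1_\infty$. So a path of ideal triangles gives a path of tripods. The choice of base points does not affect homology classes, because $\widetilde F$ is contractible.

Let $c$ be an embedded ray in $\widetilde F$ which converges at infinity. The direction at $c(0)$ of the geodesic to $c(t)$ moves from $c'(0)$ to the end of $c$. We call this path the \emph{straightening} of $c$. It varies continuously under isotopies of $(\Sigma,P)$, and as $c(0)$ slides along a leaf. Consider two rays which meet only at their initial point, and have distinct initial directions and distinct ends. Up to homotopy, straightening takes the counterclockwise rotation from one to the other to the counterclockwise arc between their ends.

In this way we identify the tripod of separatrices at a zero with its ideal triangle. The same applies to rays from a puncture. There the circle of directions is identified with $S^1_\infty$ minus the parabolic point, modulo its stabilizer.

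If two triangles interlace, we can slide the vertices of the first to the next vertices of the second, either counterclockwise or clockwise. The first path minus the second is $\omega/3$. For generic $\lambda\neq\lambda'$, let $\langle\lambda,\lambda'\rangle$ be the rational $1$-chain in $\mathcal T$ obtained by averaging these two slides and summing over the $z$ interlacing pairs in $F$. Up to boundaries, $\langle\lambda',\lambda\rangle=-\langle\lambda,\lambda'\rangle$. For three distinct generic laminations we get a class
\[ \zeta(\lambda_0,\lambda_1,\lambda_2)=\langle\lambda_0,\lambda_1\rangle+\langle\lambda_1,\lambda_2\rangle+\langle\lambda_2,\lambda_0\rangle\in H_1(\mathcal T;\Q). \]
For $p\in P$, put $\epsilon_p=1$ if the straightened separatrices at $p$ occur in the counterclockwise order $\lambda_1,\lambda_0,\lambda_2$. Otherwise put $\epsilon_p=-1$.

\begin{proposition}\label{prop:cocycle}
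There is a number $c$ with $|c|\leq n+5g-5$ such that
\[ \zeta(\lambda_0,\lambda_1,\lambda_2)=\frac c3\,\omega-\frac12\sum_{p\in P}\epsilon_p\Bigl(d_p+\frac\omega3\Bigr). \]
\end{proposition}

\begin{proof}
Realize $\lambda_1$ and $\lambda_2$ as the horizontal and vertical foliations of a quadratic differential $q$. We divide $\Sigma$ into the parts where $\lambda_0$ has positive and negative slope.

\smallskip
\noindent\emph{Step 1: the sign of a point.}
Take crossing leaves of $\lambda_1$ and $\lambda_2$ in $\widetilde F$. Let $\sE,\sN,\sW,\sS$ be their ends in counterclockwise order, with $\sE,\sW$ on the leaf of $\lambda_1$. Call the pair \emph{positive} if a leaf of $\lambda_0$ joins $(\sE,\sN)$ to $(\sW,\sS)$. Call it \emph{negative} if a leaf of $\lambda_0$ joins $(\sN,\sW)$ to $(\sS,\sE)$.

The two conditions are open and exclude each other. To see that one of them holds, take the center of $\sE,\sN,\sW$ for $\lambda_0$. By (d), the point $\sS$ cannot lie beyond a fourth side. So it lies beyond the same side as $\sE$ or as $\sW$, and this side is the required leaf.

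Each point on no singular leaf of $q$ thus has a sign. Let such a point approach any given point of $\Sigma$ within one quadrant. Its two leaves then converge to a crossing pair. So near every point of $\Sigma$ the sign is constant in each quadrant. By compactness, the set where the sign changes is a finite graph. It is contained in the separatrices.

\smallskip
\noindent\emph{Step 2: where the sign changes.}
Consider a horizontal separatrix in $\widetilde F$, drawn pointing east, with end $\sE$. Let $\sW^+$ and $\sW^-$ be the vertices following and preceding $\sE$ in the corresponding region of $\lambda_1$. Let $T$ be the interlacing region of $\lambda_0$. It has a side $AA'$ with $A\in(\sE,\sW^+)$ and $A'\in(\sW^-,\sE)$.

Let $x$ be a point of the separatrix whose vertical leaf is nonsingular, with ends $\sN\in(\sE,\sW^+)$ and $\sS\in(\sW^-,\sE)$. The signs just north and just south of $x$ are computed with $\sW=\sW^+$ and $\sW=\sW^-$, respectively. There are four cases.
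\begin{itemize}
\item[(i)] $A\in(\sE,\sN)$ and $A'\in(\sW^-,\sS)$. The leaf $AA'$ makes both signs positive.
\item[(ii)] $A\in(\sN,\sW^+)$ and $A'\in(\sS,\sE)$. The leaf $AA'$ makes both signs negative.
\item[(iii)] $A\in(\sN,\sW^+)$ and $A'\in(\sW^-,\sS)$. A leaf of $\lambda_0$ with an end in $(\sS,\sN)$ cannot cross $AA'$, so it has no end in $(\sW^+,\sW^-)$. The two signs agree.
\item[(iv)] $A\in(\sE,\sN)$ and $A'\in(\sS,\sE)$. By (d), $T$ is a triangle. Its third vertex $A''$ lies in $(\sW^+,\sW^-)$. The leaves $AA''$ and $A'A''$ show that the sign is positive to the north and negative to the south.
\end{itemize}
Near a puncture $p$ we are in case (i) if $\epsilon_p=1$, and in case (ii) otherwise. So the sign around $p$ is $\epsilon_p$.

For a zero $y$, let $T_1(y)$ and $T_2(y)$ be its triangles in $\lambda_1$ and $\lambda_2$. For a triangle $T$ of $\lambda_0$, let $y_i=y_i(T)$ be the zero such that $T_i(y_i)$ interlaces $T$. Each of the three arcs cut out by $T_1(y_1)$ contains one vertex of $T$ and one of $T_2(y_1)$. Call the vertex of $T$ \emph{early} if it comes first, and \emph{late} otherwise.

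If all three vertices are early, or all are late, then $y_1=y_2$. By (i) or (ii), the sign around this zero is positive or negative, respectively. Otherwise $y_1\neq y_2$. Then exactly one horizontal separatrix at $y_1$ has $A$ early and $A'$ late, and so starts in case (iv).

As $x$ moves east, $\sN$ and $\sS$ move monotonically toward $\sE$. So case (iv) holds on an initial segment of this separatrix, and nowhere on the other two. The segment is finite by Step 1. At its endpoint $m$, either $\sN$ passes $A$ or $\sS$ passes $A'$. Neither $A$ nor $A'$ is an endpoint of $\lambda_2$, so this is a jump across a singular vertical leaf. The corresponding region of $\lambda_2$ has $A,A',A''$ beyond three different sides. By (c), it is $T_2(y_2)$. Thus $m$ is the unique point where the horizontal leaf of $y_1$ meets the vertical leaf of $y_2$.

The same argument applies with the two foliations exchanged. We conclude that the sign changes exactly along the paths
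\[ y_1(T)\longrightarrow m\longrightarrow y_2(T),\qquad y_1(T)\neq y_2(T), \]
each made of a horizontal and a vertical segment, with the positive side on the left.

Each singular leaf carries at most one segment. Two segments cannot cross, because the sign is constant along each side of a segment. Since $T\mapsto y_1(T)$ and $T\mapsto y_2(T)$ are bijections, the paths join up to disjoint simple closed curves in $F$. These curves divide $\Sigma$ into a positive and a negative subsurface, $\Sigma_+$ and $\Sigma_-$, one of which may be empty.

Let $\chi_\pm=\chi(\Sigma_\pm)$. Let $n_\pm$ and $z_\pm$ be the numbers of poles and of interior zeros in $\Sigma_\pm$. Let $b$ be the number of zeros on the curves, so that $z_++z_-+b=z$.

\smallskip
\noindent\emph{Step 3: the homology class.}
Consider an interior zero of $\Sigma_+$. In the order in which they occur in $\zeta$, its three clockwise slides add up to $-\omega/3$. Each averaged slide exceeds the clockwise one by $\omega/6$. So this zero contributes $\omega/6$ to $\zeta$. Likewise, an interior zero of $\Sigma_-$ contributes $-\omega/6$.

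The other terms of $-\zeta$ follow $\partial\Sigma_+$ through the slides
\[ T_1(y_1)\to T\to T_2(y_2)\to T_1(y_2). \]
We compute their rotation relative to the tangent of $\partial\Sigma_+$, measuring angles in the conformal structure of $q$.

Suppose that the path turns left at $m$, so that $y_2$ lies to the north. Let $\sS$ be the end of the vertical separatrix from $y_2$ through $m$. Then $A'\in(\sS,\sE)$, and the first two slides, taken clockwise, move the vertex $\sE$ to $A'$ and then to $\sS$. This is the straightening of a leg which points east along the horizontal segment, turns by $-\frac14$ at $m$, and points south along the vertical segment. The tangent turns by $\frac14$ at $m$. So the relative rotation is $-\frac12$ for the clockwise slides, and $-\frac12+\frac26=-\frac16$ for the averaged slides. By symmetry it is $\frac16$ at a right turn.

At a zero $y$ on the curves, the third slide is the average of the rotations by $\pm\frac16$. Meanwhile the tangent turns by some $a_y\in\{0,\pm\frac13\}$. Let $l_+$ and $l_-$ count the left and right turns at the points $m$, and put
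\[ \tau=\tfrac16(l_+-l_-)+\sum_y a_y .\]
The total relative rotation is $-\tau$, and therefore
\begin{equation}\label{eq:zeta}
\zeta=-[\partial\Sigma_+]+\Bigl(\tau+\frac{z_+-z_-}{6}\Bigr)\omega .
\end{equation}

In the flat metric of $q$, the angle of $\Sigma_\pm$ at $y$ is $\frac32(\frac12\mp a_y)$. The Gauss--Bonnet theorem gives $\chi_\pm=\frac12(n_\pm-z_\pm)-\frac b4\pm\frac32\tau$. Hence
\[ \tau=\frac{\chi_+-\chi_-}{3}+\frac{z_+-z_-}{6}-\frac16\sum_p\epsilon_p .\]
Since $[\partial\Sigma_+]=-[\partial\Sigma_-]$, formula \eqref{eq:PH} gives
\[ [\partial\Sigma_+]=\frac{\chi_+-\chi_-}{2}\,\omega+\frac12\sum_p\epsilon_pd_p .\]
Substituting both into \eqref{eq:zeta} yields the stated formula, with
\[ c=z_+-z_--\tfrac12(\chi_+-\chi_-). \]

Every boundary curve contains a zero. So $\Sigma_\pm$ has at most $b$ disk components, and $\chi_\pm\leq b$. As $\chi_++\chi_-=2-2g$, we get
\[ \pm c=z_\pm-z_\mp+g-1+\chi_\mp\leq z+g-1=n+5g-5 . \qedhere\]
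\end{proof}

\subsection{Proof of the inequality and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Index the sections $S_p$ and their squares $k_p$ by $p\in P$. Write $\Sigma_h$ as a $(4h+2)$-gon $\Pi$ with opposite sides identified. The image of $\partial\Pi$ is a graph $K$ with two vertices $v_1,v_2$, and each edge joins $v_1$ to $v_2$.

On the fibers over $v_1$ and $v_2$, choose generic foliations whose laminations lie in different orbits of the mapping class group. Transport them to the midpoint of each edge. There, by (b), they are the horizontal and vertical foliations of a quadratic differential.

Extend these differentials to a family $q$ over $K$. We require the horizontal foliation to change only by an isotopy over the half-edges at $v_1$, and the vertical foliation to do so over the half-edges at $v_2$. This is possible because two differentials with the same generic horizontal foliation are joined by such a path. Indeed, after an isotopy their horizontal foliations coincide and the differentials agree near the singularities. One then interpolates linearly between the local $1$-forms defining their vertical foliations.

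Extend the fiberwise complex structure over $\Pi$, and let $e$ be the Euler class of the vertical tangent bundle. Fiberwise quadratic differentials with at most simple poles on the $S_p$ are sections of a complex line bundle on $X$ with Chern class $-2e+\sum[S_p]$. Extend $q$ to a generic smooth section of this line bundle, and let $Z$ be its zero set. We have $e^2=3\sigma(X)$ by the signature theorem, and $e\cdot S_p=k_p$. So
\[ e\cdot Z=-6\sigma(X)+\sum_pk_p,\qquad Z\cdot S_p=-k_p .\]

Over $K$, equip the zeros with tripods as follows. Use the horizontal separatrices over the half-edges at $v_1$, and the vertical ones over the half-edges at $v_2$. At each midpoint, pass from the former to the latter by a counterclockwise rotation by $\frac16$.

Trivialize the bundle over $\Pi$ so that the sections are constant. The tripods over $\partial\Pi$ then form a cycle $\xi$ in $\mathcal T$. Extend the tripod field over the part of $Z$ above $\Pi$, with isolated singularities. Their indices add up to $e\cdot Z$, since the tripods agree on identified sides. Remove small disks about the singularities and about the points of $Z\cap S_p$. What remains is a homology showing that
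\begin{equation}\label{eq:xi1}
[\xi]=\Bigl(-6\sigma(X)+\sum_pk_p\Bigr)\omega-\sum_pk_pd_p .
\end{equation}

In this trivialization the corners of $\Pi$ carry generic laminations $\mu_1,\dots,\mu_{4h+2}$, in cyclic order, and consecutive ones are distinct. After straightening, the ideal triangles are constant over the half-edges. So $\xi$ consists of the slides from $\mu_j$ to $\mu_{j+1}$, taken alternately counterclockwise and clockwise. Choose a generic $\lambda_0$ different from all the $\mu_j$. Then
\begin{equation}\label{eq:xi2}
[\xi]=\sum_j\langle\mu_j,\mu_{j+1}\rangle=\sum_j\zeta(\lambda_0,\mu_j,\mu_{j+1}).
\end{equation}
Let $c_j$ and $\epsilon_{p,j}$ be the numbers in Proposition~\ref{prop:cocycle} for the $j$-th triple.

In the same way, the separatrices at $p$ frame the normal bundle of $S_p$ over $K$, with a half turn at each midpoint. This framing winds $k_p$ times along $\partial\Pi$. After straightening, the winding number is the sum over $j$ of the averages of the two arcs from the separatrix of $\mu_j$ to that of $\mu_{j+1}$. For a triple with $\epsilon_{p,j}=1$, the three counterclockwise arcs add up to $2$ and the three clockwise arcs to $-1$. For $\epsilon_{p,j}=-1$ the sums are $1$ and $-2$. Hence
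\[ k_p=\frac12\sum_j\epsilon_{p,j}. \]

Insert this and Proposition~\ref{prop:cocycle} into \eqref{eq:xi2}, and compare with \eqref{eq:xi1}. The terms in $d_p$ cancel. Since $\omega\neq0$, we find $\sum_jc_j=-18\sigma(X)+4\sum_pk_p$. Thus
\[ \Bigl|\,18\sigma(X)-4\sum_pk_p\Bigr|\leq(4h+2)(n+5g-5). \]
Apply this to the pullback of $X$ under a connected covering of the base of degree $s$. The left side is multiplied by $s$, while $4h+2$ becomes $4s(h-1)+6$. Dividing by $s$ and letting $s\to\infty$ finishes the proof.
\end{proof}

Suppose now that both signs occur among the $k_i$ and that no $k_i$ is zero. Apply Theorem~\ref{thm:ineq} separately to the sections of positive square and to those of negative square, and add. The signature cancels, and we obtain
\begin{equation}\label{eq:twosided}
\sum_{i=1}^n|k_i|\leq(n+10g-10)(h-1).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:B}]
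Apply \eqref{eq:twosided} to the $2h-2$ sections of a full system with $h\leq|k|\leq2h-2$. This gives
\[ (3h-2)(h-1)\leq(2h+10g-12)(h-1), \]
that is, $g\geq1+h/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
Let $\bk\in\{\pm1\}^n$ have entries of both signs. Applying \eqref{eq:twosided} to the powers of $t^{\bk}$ gives $\scl(t^{\bk})\geq n/(n+10g-10)$. This exceeds $1/2$ when $n>10g-10$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:B}, all limit points of $G(h)/h$ lie between $1/10$ and $1/8$. We do not know whether the limit exists, or whether either bound is sharp.
\end{remark}

\end{document}
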